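\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\He}{\mathbb{H}^1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}

\title{Hilbert transforms and maximal functions along flat curves\\ on nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
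We prove that the $L^p$ theorem of Carbery, Vance, Wainger, and Watson on flat convex curves in $\R^n$ holds, with no additional hypothesis, on every simply connected nilpotent Lie group. It is stable under measurable perturbations of the size of the commutators. The $L^2$ theorem of Nagel, Vance, Wainger, and Weinberg extends in the same way. On the Heisenberg group this removes four hypotheses from a theorem of Zhang. On that group we also let the central component of the curve be an arbitrary odd measurable function, and we give necessary and sufficient conditions for boundedness.
\end{abstract}

\section{Introduction}
Let $G$ be a connected, simply connected nilpotent Lie group with Lie algebra $\mathfrak g$, and let $\Gamma:[-1,1]\to G$ be measurable. We study the operators
$$
\cH_\Gamma f(x)=\mathrm{p.v.}\int_{-1}^1 f\big(x\cdot\Gamma(t)^{-1}\big)\,\frac{dt}{t},\qquad
\cM_\Gamma f(x)=\sup_{0<\sigma\le1}\frac1{2\sigma}\int_{-\sigma}^\sigma\big|f\big(x\cdot\Gamma(t)^{-1}\big)\big|\,dt .
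$$
We say that $\cH_\Gamma$ is bounded on $L^p$ if its truncations to $a<|t|\le b$ are bounded uniformly in $0<a<b\le1$. When $G=\R^n$ we write $H_\Gamma$ and $M_\Gamma$. Curves of finite type are covered by Christ, Nagel, Stein, and Wainger \cite{CNSW}. For curves that may be flat at the origin, the Euclidean theory rests on convexity.

Let $n\ge2$, and let $\gamma=(\alpha_1,\dots,\alpha_n):[-1,1]\to\R^n$ be continuous, odd, and $C^n$ on $(0,1]$, with $\alpha_1(t)=t$. Set $D_0=1$ and, for $1\le k\le n$,
$$
D_k=\det\big(\alpha_i^{(l)}\big)_{1\le i,l\le k},\qquad N_k=\det\big(\alpha_i^{(l-1)}\big)_{1\le i,l\le k},\qquad h_k=\frac{N_k}{D_{k-1}} .
$$
Thus $h_1=t$ and $h_2=t\alpha_2'-\alpha_2$. We call $\gamma$ \emph{convex} if every $D_k$ is positive on $(0,1]$. In that case $h_k>0$ and $h_k'>0$ on $(0,1]$, by \cite[Lemmas 1 and 2]{NVWW}. The two classical conditions are \emph{bounded doubling time} and \emph{infinitesimal doubling}: for some $\Lambda\ge2$, respectively some $0<\epsilon\le1$, and for all $k$,
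\begin{align}
h_k(\Lambda t)&\ge2h_k(t),\qquad 0<t\le1/\Lambda,\tag{BD}\label{BD}\\
t\,h_k'(t)&\ge\epsilon\, h_k(t),\qquad 0<t\le1.\tag{ID}\label{ID}
\end{align}
The second implies the first.

\begin{theorem}[\cite{NVWW,CCVWW,CVWW}]\label{euclid}
Let $\gamma$ be convex. Then $H_\gamma$ is bounded on $L^2(\R^n)$ if and only if \eqref{BD} holds. If \eqref{ID} holds, then $H_\gamma$ and $M_\gamma$ are bounded on $L^p(\R^n)$ for $1<p<\infty$.
\end{theorem}

The first assertion is due to Nagel, Vance, Wainger, and Weinberg. The second is due to Carbery, Christ, Vance, Wainger, and Watson for $n=2$, and to Carbery, Vance, Wainger, and Watson in general.

The noncommutative extensions known to us concern the Heisenberg group $\He$. We use exponential coordinates for a basis $X,Y,T$ with $[X,Y]=T$. Carbery, Wainger, and Wright \cite{CWW} treated $(t,\alpha(t),|t|\alpha(t))$ when $t\alpha''/\alpha'$ is positive, decreasing, and subject to a further limit condition. Kim treated the same curves when $\alpha'$ has bounded doubling time \cite{Kim02}, and the curves $(t,\alpha(t),0)$ under \eqref{ID} \cite{Kim05}; see also his earlier paper \cite{Kim00}. An independent third component was first allowed by Zhang.

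\begin{theorem}[Zhang \cite{Z}]\label{zhang}
Let $\Gamma=(t,\alpha,\beta)$ be an odd curve in $\He$ with $\alpha'(0)=0$. Let $\bar\beta$ be odd, with $\bar\beta(t)=\beta(t)-\frac12\int_0^th_2$ for $t>0$. Suppose that
\begin{enumerate}[label=(\roman*),nosep]
\item the curve $(t,\alpha,\bar\beta)$ is convex and satisfies \eqref{ID};
\item its function $h_3$ satisfies $h_3(t)\gtrsim\int_0^th_2$;
\item for $t>0$, the expression $\alpha''(\bar\beta'''+A)-\alpha'''(\bar\beta''+B)$ is positive when $(A,B)$ is any of the three pairs $(2\alpha'',\alpha')$, $(-\alpha'',-\alpha')$, $(-\alpha'',\alpha/t-\alpha')$.
\end{enumerate}
Then $\cH_\Gamma$ and $\cM_\Gamma$ are bounded on $L^p(\He)$ for $1<p<\infty$.
\end{theorem}

These hypotheses describe a regime in which $\beta$ dominates $\alpha$. The other regimes, and other nilpotent groups, are left open in \cite{Z}.

To state our main result, let $c_k(t)$ be the unique point of the osculating flat
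$$
\gamma(t)+\operatorname{span}\big(\gamma'(t),\dots,\gamma^{(k-1)}(t)\big)
$$
whose first $k-1$ coordinates vanish. Let $A(t)$ be the matrix with columns $c_1(t),\dots,c_n(t)$. Up to the signs of its columns, this is the scaling matrix of \cite{CVWW}. Given $X_1,\dots,X_n\in\mathfrak g$, put $X_k(t)=\sum_iA(t)_{ik}X_i$. If $G$ has step $s$, an \emph{admissible error} is a function
\begin{equation}\label{error}
\Delta(t)=\sum_{r=2}^s\ \sum_{k_1,\dots,k_r}d_{k_1\dots k_r}(t)\,\big[X_{k_1}(|t|),[X_{k_2}(|t|),\dots,X_{k_r}(|t|)]\dots\big]
\end{equation}
with bounded measurable real coefficients. The case $\Delta=0$ is the exact analogue of Theorem \ref{euclid}.

\begin{theorem}\label{main}
Let $\gamma$ be convex, let $X_1,\dots,X_n\in\mathfrak g$ be arbitrary, let $\Delta$ be an admissible error, and set
$$
\Gamma(t)=\exp\big(\alpha_1(t)X_1+\dots+\alpha_n(t)X_n+\Delta(t)\big).
$$
\begin{enumerate}[label=(\alph*),nosep]
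\item Under \eqref{ID}, $\cH_\Gamma$ is bounded on $L^p(G)$ for $1<p<\infty$, and $\cM_\Gamma$ for $1<p\le\infty$.
\item Under \eqref{BD}, $\cH_\Gamma$ is bounded on $L^2(G)$, and $\cM_\Gamma$ on $L^p(G)$ for $2\le p\le\infty$.
\item If the $X_k$ are linearly independent modulo $[\mathfrak g,\mathfrak g]$, then \eqref{BD} is necessary for the boundedness of $\cH_\Gamma$ on $L^2(G)$.
\end{enumerate}
The bounds depend only on $n$, $s$, $p$, on $\epsilon$ or $\Lambda$, and on the bound for the coefficients in \eqref{error}.
\end{theorem}

\begin{remark}
On $\He$, take $(X_1,X_2,X_3)=(X,Y,T)$ and $\gamma=(t,\alpha,\bar\beta)$. Then $[X_1(t),X_2(t)]=-th_2(t)T$, so $(\beta-\bar\beta)T$ is an admissible error. Hence Theorem \ref{zhang} holds without (ii) and (iii). One may also replace $\bar\beta$ by $\beta$ in (i), or permute the coordinates.

Taking $n=2$ instead, we obtain $L^p$ bounds for $(t,\alpha,\beta)$ whenever $(t,\alpha)$ is convex and satisfies \eqref{ID}, and $\beta$ is measurable with $|\beta(t)|\lesssim|t|h_2(|t|)$. This contains the results of \cite{Kim05} and \cite{CWW} just described. Indeed, the monotonicity assumed in \cite{CWW} gives $t\alpha''\gtrsim\alpha'$ on $(0,1]$, which implies \eqref{ID} and $\alpha\lesssim h_2$. The limit condition is not needed.
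\end{remark}

On $\He$ we can drop every assumption on the size and regularity of $\beta$. Write $h=h_2$. Let $H_\Gamma^\sharp$ and $M_\Gamma^\sharp$ be the \emph{Euclidean} operators on $\R^3$ obtained from $H_\Gamma$ and $M_\Gamma$ by replacing $f(x-\Gamma(t))$, respectively $|f(x-\Gamma(t))|$, with its average over a vertical segment. For $H^\sharp_\Gamma$ this average is
$$
\frac12\int_{-1}^1f\big(x-\Gamma(t)-(0,0,u\,t\,h(|t|))\big)\,du ,
$$
and for $M^\sharp_\Gamma$ it is the same average of $|f|$.

\begin{theorem}\label{heis}
Let $(t,\alpha(t))$ be convex, let $\beta$ be any odd measurable function, and let $\Gamma=(t,\alpha,\beta)$.
\begin{enumerate}[label=(\alph*),nosep]
\item $\cH_\Gamma$ is bounded on $L^2(\He)$ if and only if
\begin{equation}\label{criterion}
\sup\Big\{\Big|\int_a^b\sin\big(\xi\cdot\Gamma(t)\big)\frac{dt}t\Big|:\ 0<a<b\le1,\ \xi\in\R^3,\ |\xi_3|\,b\,h(b)\le1\Big\}<\infty .
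\end{equation}
\item Assume \eqref{ID} and $1<p\le\infty$, or \eqref{BD} and $2\le p\le\infty$. Then $\cM_\Gamma$ is bounded on $L^p(\He)$ if and only if $M_\Gamma^\sharp$ is bounded on $L^p(\R^3)$.
\item Assume \eqref{ID}, $1<p<\infty$, and that $M^\sharp_\Gamma$ is bounded on $L^{\min(p,p')}(\R^3)$. Then $\cH_\Gamma$ is bounded on $L^p(\He)$ if and only if $H_\Gamma^\sharp$ is bounded on $L^p(\R^3)$.
\end{enumerate}
Here \eqref{BD} and \eqref{ID} refer to the plane curve $(t,\alpha)$. The ``if'' parts of (b) and (c) also hold with $M_\Gamma,H_\Gamma$ in place of $M^\sharp_\Gamma,H^\sharp_\Gamma$.
\end{theorem}

\begin{remark}
The size of the admissible error is sharp. Let $\alpha(t)=t|t|$, so that $th(t)=t^3$ for $t>0$, and let $\psi(t)\to\infty$ as $t\to0$. Choose disjoint intervals $[a_i,b_i]$ tending to $0$, with $b_i/a_i\to\infty$ so slowly that $b_i^3\le\psi(t)t^3$ on $[a_i,b_i]$. Let $\beta$ be odd, and zero at positive $t$ outside these intervals. If $\beta=b_i^3$ on $[a_i,b_i]$, then \eqref{criterion} fails, as $\xi=(0,0,b_i^{-3})$ shows. If instead $\beta=a_i^3$ there, then $\cH_\Gamma$ is bounded on $L^p(\He)$ for $1<p<\infty$, while $H_\Gamma$ is unbounded on $L^2(\R^3)$. So the vertical averaging in Theorem \ref{heis} cannot be omitted from the ``only if'' part of (c).
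\end{remark}

\begin{remark}
Under \eqref{BD} alone we prove nothing for $\cH_\Gamma$ when $p\ne2$, or for $\cM_\Gamma$ when $p<2$. In particular, we recover the odd case of Kim's theorem \cite{Kim02} only in the ranges of Theorem \ref{main}(b). We do not know whether Theorem \ref{heis}(b) holds for $p<2$ under \eqref{BD}.
\end{remark}

The proof does not use the Jacobian analysis of \cite{CWW,Z}. As in the finite type theory \cite{RS,CNSW}, we lift to a free nilpotent group, where the matrices $A(t)$ act as automorphisms. We then induct on the step, using two facts. First, a perturbation in the center, of the size of the commutators, does not affect boundedness. Second, up to such a perturbation, the center can be split off as a direct factor.

Section \ref{scaling} collects the Euclidean estimates for convex curves. Section \ref{LP} develops a Littlewood-Paley theory in the central variables. Section \ref{key} proves the two facts above, which are Theorems \ref{perturb} and \ref{split}. Theorems \ref{main} and \ref{heis} are deduced in Section \ref{final}.

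\section{Scaling matrices}\label{scaling}
In this section $\gamma$ is convex, and our aim is the following proposition. Estimates of this kind underlie \cite{NVWW,CVWW}; we prove the exact form that we need. The symbol $\|\cdot\|$ denotes the operator norm.

\begin{proposition}\label{curve}
Assume \eqref{BD}. There are $L>1$ and $\nu\ge0$ with the following properties. Put $t_j=L^{-j}$ and $A_j=A(t_j)$ for $j\ge0$, and $A_j=2^{-j}A_0$ for $j<0$. Then
\begin{equation}\label{nest}
\|A_j^{-1}A_{j+1}\|\le\tfrac12\qquad(j\in\Z),
\end{equation}
and $\|A_j^{-1}A(t)\|\le\sqrt n$ for $j\ge0$ and $0<t\le t_j$. Moreover, with $\delta=1/(n+1)$, for each $\xi\ne0$ and all but at most $\nu$ values of $j\ge0$,
\begin{equation}\label{osc}
\Big|\int_Ie^{i\xi\cdot\gamma(t)}\frac{dt}t\Big|\lesssim|A_{j+2}^T\xi|^{-\delta}\qquad\text{for every interval }I\subseteq[t_{j+1},t_j].
\end{equation}
Under \eqref{ID} one can take $\nu=0$. All constants depend only on $n$ and on $\Lambda$ or $\epsilon$.
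\end{proposition}

Fix $\xi$, and write $v(t)=A(t)^T\xi$. Thus $v_k=\xi\cdot c_k$ and $v_1=\xi\cdot\gamma$. Put $c_{n+1}=0$ and $v_{n+1}=0$.

\begin{lemma}\label{ode}
The matrix $A(t)$ is invertible, and $v_k'=(h_k'/h_k)(v_k-v_{k+1})$ for $1\le k\le n$. If $t<t'$, then for some $u\in[t,t']$,
\begin{equation}\label{mean}
v_k(t)=\vartheta\, v_k(t')+(1-\vartheta)\,v_{k+1}(u),\qquad \vartheta=h_k(t)/h_k(t').
\end{equation}
Consequently $|v(t)|_\infty\le|v(t')|_\infty$. Under \eqref{BD}, $|v(t)|_\infty\le(1-2^{-n})|v(t')|_\infty$ if $t\le\Lambda^{-n}t'$.
\end{lemma}

\begin{proof}
Replacing $\gamma$ by $c_k$ in the undifferentiated entries of $N_k$ does not change that determinant. Hence the $k$th coordinate of $c_k$ is $(-1)^{k-1}h_k$, and the triangular matrix $A(t)$ is invertible. Since $D_{k-1}\neq0$, the vectors in $\operatorname{span}(\gamma',\dots,\gamma^{(k)})$ whose first $k-1$ coordinates vanish lie on a line. Both $c_k'$ and $c_k-c_{k+1}$ are such vectors. Comparing their $k$th coordinates gives the differential equation. It can be written $(v_k/h_k)'=v_{k+1}\,(1/h_k)'$, so \eqref{mean} is Cauchy's mean value theorem.

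Normalize $|v(t')|_\infty=1$. Downward induction on $k$ in \eqref{mean} gives $|v_k|\le1$ on $(0,t']$. Assume \eqref{BD}. If $|v_{k+1}|\le1-\eta$ on $(0,t'']$, where $t''\le t'$, then \eqref{mean} on $[t,t'']$ gives $|v_k(t)|\le1-\eta/2$ for $t\le t''/\Lambda$. Start from $k=n$ and $\eta=1$, and iterate.
\end{proof}

Put $w_k=v_k-v_{k+1}$. By Lemma \ref{ode}, $w_n/h_n$ is constant, and for $k<n$,
$$
(w_k/h_k)'=-\frac{h_{k+1}'}{h_kh_{k+1}}\,w_{k+1}.
$$
By Rolle's theorem, each $w_k$ vanishes identically or has at most $n-k$ zeros. Note that $v_1'=w_1/h_1$. Hence $(0,1]$ is a union of at most $n^2$ intervals, on each of which all the $v_k$ are monotone, and $v_1'$ is monotone and does not change sign. We call these intervals, and their subintervals, \emph{regular}.

\begin{lemma}\label{oscillation}
Let $[a,b]$ be regular and $0<\kappa\le1$. Suppose that $h_k(t')\ge(1+\kappa)h_k(t)$ for all $k$, whenever $t,t'\in[a,b]$ and $t'/t\ge(b/a)^{3^{-n}}$. Then
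$$
|v(a)|_\infty\le2(4/\kappa)^n\,|v_1(b)-v_1(a)|.
$$
\end{lemma}

\begin{proof}
Let $B=|v_1(b)-v_1(a)|$ and $c=v_1(a)$. Let $I_1=[a,b]$, and let $I_{k+1}$ be the middle third of $I_k$ in the logarithmic scale. We claim that $|v_k-c|\le(4/\kappa)^{k-1}B$ on $I_k$ for $1\le k\le n+1$. This is clear for $k=1$. Given the claim for $k$, subtract $c$ from \eqref{mean} and apply it to either outer third of $I_k$, where $1-\vartheta\ge\kappa/2$. Each outer third then contains a point at which $|v_{k+1}-c|\le(4/\kappa)^kB$. By monotonicity, the same bound holds on $I_{k+1}$.

The case $k=n+1$ gives $|c|\le(4/\kappa)^nB$. Thus $|v|_\infty\le2(4/\kappa)^nB$ on $I_{n+1}$, and therefore at $a$, by Lemma \ref{ode}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curve}]
Take $L=\Lambda^m$, where $m\ge3^n$ and $\sqrt n\,(1-2^{-n})^{\lfloor m/n\rfloor}\le\frac12$. The two matrix bounds follow from Lemma \ref{ode} by transposition. Put $K=|A_{j+2}^T\xi|$. In proving \eqref{osc} we may assume $K\ge1$.

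Discard $j=0$, and every $j$ for which $[t_{j+2},t_{j-1}]$ is not regular. This removes $O(n^2)$ values. For any other $j$, apply Lemma \ref{oscillation} with $\kappa=1$ to $[t_{j+2},t_{j+1}]$ and to $[t_j,t_{j-1}]$. Each of these intervals contains a point where $|v_1'|\gtrsim K/t_j$. By monotonicity this bound holds on $[t_{j+1},t_j]$, and van der Corput's lemma bounds the integral by $CK^{-1}$.

Now assume \eqref{ID}, and let $j\ge0$ be arbitrary. We may assume that $I$ is regular, and that its logarithmic length exceeds $\tau=K^{-\delta}$. Let $I'\subset I$ be the interval of logarithmic length $\tau$ at the end of $I$ where $|v_1'|$ is smaller. Lemma \ref{oscillation} applies to $I'$ with $\kappa=\epsilon3^{-n}\tau$. So $|v_1'|\gtrsim\tau^nK/t_j$ at some point of $I'$, and hence on $I\setminus I'$. The integral is therefore $O(\tau+\tau^{-n}K^{-1})=O(\tau)$.
\end{proof}

\begin{lemma}\label{necessary}
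If $\int_a^b\sin(\xi\cdot\gamma(t))\,dt/t$ is bounded uniformly in $\xi$ and $0<a<b\le1$, then \eqref{BD} holds.
\end{lemma}

\begin{proof}
Suppose that $a<b$ and $h_k(b)<2h_k(a)$. Choose $\xi$ so that $v_i(b)=1$ for $i\le k$ and $v_i(b)=0$ for $i>k$. By \eqref{mean}, $v_i=0$ on $[a,b]$ for $i>k$, and $v_k=h_k/h_k(b)\in[\frac12,1]$ there. Downward induction in \eqref{mean} gives $v_1\in[\frac12,1]$ on $[a,b]$. The integral is thus at least $\sin(\frac12)\log(b/a)$, so $b/a$ is bounded.
\end{proof}

\section{Littlewood-Paley theory}\label{LP}
In this section we give a criterion for two families of averages to have the same boundedness properties. Let $Z\cong\R^d$ be a closed connected central subgroup of $G$, and let $A_j\in GL(Z)$, $j\in\Z$, satisfy \eqref{nest}.

Write $R(y)f(x)=f(xy)$. On $L^2(G)$ we have a spectral resolution $R(z)=\int e^{i\lambda\cdot z}\,d\cE(\lambda)$, $z\in Z$. Let $\cE_k$ be the projection that corresponds to the set $\{|A_{k+1}^T\lambda|<1\le|A_k^T\lambda|\}$. The $\cE_k$ are orthogonal, sum to the identity, and commute with every $R(y)$. On the $k$th set,
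\begin{equation}\label{shell}
|A_j^T\lambda|\ge2^{k-j}\quad(j\le k),\qquad|A_j^T\lambda|\le2^{k+1-j}\quad(j>k).
\end{equation}
Let $P_j$ be the average of $R(z)$ against the centered Gaussian measure with covariance $A_jA_j^T$. Its multiplier is $\exp(-|A_j^T\lambda|^2/2)$. Put $Q_j=P_{j+1}-P_j$. Then $\sum_jQ_j$ is the identity on $L^2$, and $\|Q_j\cE_k\|\lesssim2^{-|j-k|}$ by \eqref{shell}.

The next lemma is a version of the Littlewood-Paley theory of \cite{CCVWW}. We prove it by Rota's martingale argument; see \cite{St}.

\begin{lemma}\label{square}
For $1<p<\infty$, the operators $f\mapsto\sup_j|P_jf|$ and $f\mapsto(\sum_j|Q_jf|^2)^{1/2}$ are bounded on $L^p(G)$. So are the finite sums $\sum_j\sigma_jQ_j$ with $|\sigma_j|\le1$. The bounds depend only on $p$.
\end{lemma}

\begin{proof}
By \eqref{nest}, the matrices $\frac12(A_iA_i^T-A_{i+1}A_{i+1}^T)$ are positive. Let $g_i$ be independent centered Gaussian variables in $Z$ with these covariances, defined on a space $\Omega$, and let $S_j=\sum_{i\ge j}g_i$. On $G\times\Omega$, let $\mathcal F_j$ be the increasing $\sigma$-algebras generated by $xS_j$ and the $g_i$ with $i<j$.

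By the invariance of Haar measure, the conditional expectation of $f(x)$ given $\mathcal F_j$ is $(P_j^{1/2}f)(xS_j)$. Its average over $\Omega$ is $P_jf(x)$. Doob's and Burkholder's inequalities now bound the maximal function and the sums $\sum\sigma_jQ_j$. Khintchine's inequality gives the square function.
\end{proof}

\begin{definition}
A \emph{family} is a sequence $\y=(\y_j)_{j\ge0}$ of $G$-valued random variables, together with complex random variables $\omega_j$, $|\omega_j|\le1$, called its \emph{weights}. For finite intervals $I$ of nonnegative integers, put
$$
M_\y f(x)=\sup_j\E|f(x\y_j)|,\qquad H^I_\y=\sum_{j\in I}\E[\omega_jR(\y_j)].
$$
We say that $H_\y$ is bounded if the $H_\y^I$ are uniformly bounded.

For two families $\y,\y'$ with the same weights, put $U_j=\E[\omega_j(R(\y_j)-R(\y_j'))]$. The families are \emph{close} if the finite sums $\sum_j\sigma_jU_j$, $\sigma_j\in\{0,\pm1\}$, are uniformly bounded on $L^2$. They are \emph{strongly close} if, for some $\theta>0$,
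\begin{equation}\label{strong}
\|U_j\cE_k\|\lesssim2^{-\theta|j-k|}\qquad(j\ge0,\ k\in\Z).
\end{equation}
In both cases the condition is required for the given weights and also for the weights $\omega_j=1$.
\end{definition}

Both relations are symmetric, and strongly close families are close.

\begin{proposition}\label{compare}
\begin{enumerate}[label=(\alph*),nosep]
\item Let $\y,\y'$ be close. Then $H_\y-H_{\y'}$ is bounded on $L^2$. For $2\le p\le\infty$, $M_\y$ is bounded on $L^p$ if and only if $M_{\y'}$ is.
\item Let $\y,\y'$ be strongly close. Then the last statement holds for $1<p\le\infty$. If $1<p<\infty$, and $M_\y$ and $M_{\y^{-1}}$ are bounded on $L^{\min(p,p')}$, then $H_\y-H_{\y'}$ is bounded on $L^p$.
\end{enumerate}
\end{proposition}

\begin{proof}
This is the bootstrapping argument of \cite{NSW,DR}. With weights $1$ and $f\ge0$ we have
\begin{equation}\label{dominate}
M_{\y'}f\le M_\y f+\sup_j|U_jf|.
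\end{equation}
For close families, $(\sum_j|U_jf|^2)^{1/2}$ is bounded on $L^2$. Hence the supremum in \eqref{dominate} is bounded on $L^2$ and $L^\infty$, and (a) follows.

For (b), let $1<p\le2$ and let $M_\y$ be bounded on $L^p$. Suppose that $M_{\y'}$ is bounded on $L^r$ for some $r\in[p,2]$. By (a), this holds for $r=2$. For either choice of weights, the map $(f_j)\mapsto(U_jf_j)$ is bounded on $L^1(\ell^1)$ and on $L^r(\ell^\infty)$. It is therefore bounded on $L^q(\ell^2)$, where $q=2r/(r+1)$. By Lemma \ref{square} and its dual, the operators
$$
T_{l,m}=\sum_j\sigma_jQ_{j+l}U_jQ_{j+m}
$$
are uniformly bounded on $L^q$. Taking $\theta\le1$ in \eqref{strong}, we also have
$$
\|T_{l,m}\|_{2\to2}\lesssim\sup_k\sum_j2^{-\theta(|j+l-k|+|j-k|+|j+m-k|)}\lesssim2^{-\theta(|l|+|m|)/4}.
$$
By interpolation, $\sum_j\sigma_jU_j=\sum_{l,m}T_{l,m}$ is bounded on $L^{r_1}$ for $q<r_1\le2$. Khintchine's inequality and \eqref{dominate} show that $M_{\y'}$ is bounded on $L^{r_1}$ if also $r_1\ge p$.

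The iterates of $r\mapsto2r/(r+1)$ tend to $1$, so we reach $r=p$ in finitely many steps. One more step bounds $H_\y-H_{\y'}$ on $L^p$. For $p>2$ take adjoints: the inverse families, with conjugate weights, are again strongly close.
\end{proof}

\section{Key estimates: the center of a free group}\label{key}
The purpose of this section is to prove Theorems \ref{perturb} and \ref{split} below. Let $F=F_s$ be the free nilpotent group of step $s$ generated by $V=\R^n$. We identify it with its Lie algebra $V_1\oplus\dots\oplus V_s$, where $V_1=V$ and $V_r\subseteq V^{\otimes r}$ carries the induced Euclidean norm. Write $x^{(r)}$ for the components of $x$. Each $A\in GL(V)$ extends to an automorphism of $F$, which acts on $V_r$ by $A^{\otimes r}$.

Let $\rho(x)$ be the Carnot-Carath\'eodory distance from $0$ to $x$. It is symmetric and subadditive, it is comparable to $\sum_r|x^{(r)}|^{1/r}$, and $\rho(Ax)\le\|A\|\rho(x)$. The measure of a ball is a constant times a fixed power of its radius. Fix $A_j\in GL(V)$ satisfying \eqref{nest}, and put $\rho_j(x)=\rho(A_j^{-1}x)$. Then
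\begin{equation}\label{rho}
\rho_k\le2^{k-j}\rho_j\qquad(k\le j).
\end{equation}

For $s\ge2$, let $Z=V_s$. The matrices induced by $A_j$ on $Z$ satisfy \eqref{nest}, so Section \ref{LP} applies. Let $x\mapsto\bar x$ be the projection onto $\bar F=F/Z=F_{s-1}$. For $x\in\bar F$, let $\tilde x\in F$ be its lift with zero $Z$-component; then $\rho_k(\tilde x)\lesssim\rho_k(x)$. Finally, let $F^\flat=\bar F\times Z$ be the direct product. The groups $F$ and $F^\flat$ have the same underlying measure space, and the same multiplication by elements of $Z$.

\begin{definition}
A family $\y$ in $F$ has \emph{decay with $\nu$ exceptions} if, for some $0<\delta\le\frac12$ and each $\xi\in V\setminus\{0\}$,
$$
\big|\E\exp(i\xi\cdot\y_j^{(1)})\big|\lesssim|A_{j+2}^T\xi|^{-\delta}\qquad\text{for all but at most $\nu$ values of }j.
$$
A sequence $\z=(\z_j)$ of $Z$-valued random variables is \emph{small} if $\E\min(1,\rho_k(\z_j))\lesssim2^{-(j-k)/2}$ for $k\le j$.
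\end{definition}

Products and inverses of small sequences are small. By \eqref{rho}, $\z$ is small if $\rho_j(\z_j)\lesssim1$.

\begin{theorem}\label{perturb}
Let $s\ge2$, let $\y$ have decay with $\nu$ exceptions, and let $\z$ be small. Then $\y$ and $\y\z=(\y_j\z_j)$ are close in $F$. If $\nu=0$, they are strongly close.
\end{theorem}

No independence between $\y$, $\z$, and the weights is assumed here.

\begin{theorem}\label{split}
Let $s\ge2$, and let $\y$ be a family with $\rho_j(\bar\y_j)\lesssim1$. There is a small sequence $\z$ such that, for $1\le p\le\infty$,
$$
\|M_{\y\z}\|_{L^p(F)}\le\|M_\y\|_{L^p(F^\flat)},\qquad\|M_{\y\z^{-1}}\|_{L^p(F^\flat)}\le\|M_\y\|_{L^p(F)}.
$$
The same inequalities hold for the operators $H^I$. Each $\z_j$ is a function of $\bar\y_j$ and of auxiliary randomness that is independent of everything else.
\end{theorem}

In these inequalities, each operator is formed with the group law indicated in its norm.

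\subsection{Decay at high central frequency}
The following lemma is the reason that no regularity is needed in the commutator directions. Its proof passes to $\pi\otimes\bar\pi$ in order to lower the step. This device is familiar from the study of nilmanifolds; see Bekka and Guivarc'h \cite{BG}, and compare the van der Corput step of Green and Tao \cite{GT}.

\begin{lemma}\label{decay}
Let $\y$ be a random variable in $F_s$ with $|\E\exp(i\xi\cdot\y^{(1)})|\le C_0|\xi|^{-\delta}$, where $0<\delta\le\frac12$. Let $\pi$ be a unitary representation of $F_s$ on a separable Hilbert space, and suppose that the spectral measure of $\pi|_{V_s}$ is carried by $\{|\lambda|\ge K\}$, where $K\ge1$. Then
$$
\|\E[\omega\,\pi(\y)]\|\le CK^{-\theta}.
$$
Here $\omega=1$ if $s=1$, and $\omega$ is any random variable with $|\omega|\le1$ if $s\ge2$. The constants $C$ and $\theta>0$ depend only on $n,s,\delta,C_0$.
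\end{lemma}

\begin{proof}
For $s=1$ this is the spectral theorem. Let $s\ge2$, and assume the lemma for $s-1$, with exponent $\theta'$. By a direct integral decomposition we may assume that $\pi(z)=e^{i\lambda\cdot z}$ for $z\in V_s$, with $|\lambda|\ge K$. Then $\Pi=\pi\otimes\bar\pi$ is a representation of $F_{s-1}$. For unit vectors $f$ and $g$,
\begin{equation}\label{tensor}
|\langle\E[\omega\pi(\y)]f,g\rangle|^2\le\E|\langle\pi(\y)f,g\rangle|^2=\big\langle\E[\Pi(\y)]\,f\otimes\bar f,\ g\otimes\bar g\big\rangle .
\end{equation}

Since $[V_1,V_{s-1}]=V_s$, there is a unit vector $W\in V_{s-1}$ such that the vector $\eta\in V$ defined by $\eta\cdot v=\lambda\cdot[v,W]$ satisfies $|\eta|\gtrsim|\lambda|$. Write $\pi(\exp uW)=\int e^{iu\tau}\,d\Theta(\tau)$. We have $\operatorname{Ad}(y^{-1})W=W-[y^{(1)},W]$, and so
\begin{equation}\label{shift}
\pi(y)^{-1}\Theta(J)\pi(y)=\Theta(J+\eta\cdot y^{(1)})\qquad\text{for intervals }J\subset\R.
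\end{equation}

Let $\kappa=|\lambda|^{1/2}$, and let $P$ be the spectral projection of the one-parameter group $\Pi(\exp uW)$ onto $[-\kappa,\kappa]$. Since $W$ is central in $F_{s-1}$, $P$ commutes with $\Pi$. On the kernel of $P$, the spectral measure of $\Pi|_{V_{s-1}}$ is carried by $\{|\lambda'|\ge\kappa\}$. By induction,
\begin{equation}\label{high}
\|\E[\Pi(\y)](1-P)\|\lesssim\kappa^{-\theta'}.
\end{equation}

For the remaining part, let $m_y$ be the complex measure $J\mapsto\langle\Theta(J)\pi(y)f,g\rangle$. Let $J$ now run through a partition of $\R$ into intervals of length $\kappa$. By \eqref{shift},
\begin{align*}
|\langle P\,\Pi(y)f\otimes\bar f,\,g\otimes\bar g\rangle|&=\Big|\iint_{|\tau-\tau'|\le\kappa}dm_y(\tau)\,d\overline{m_y}(\tau')\Big|\le3\sum_J\big(|m_y|(J)\big)^2\\
&\le3\sum_J\|\Theta(J+\eta\cdot y^{(1)})f\|^2\,\|\Theta(J)g\|^2 .
\end{align*}
Esseen's concentration inequality \cite{Es} gives, for every interval $J'$ of length $\kappa$,
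$$
\mathbb P(\eta\cdot\y^{(1)}\in J')\lesssim\kappa\int_{|u|\le1/\kappa}|\E\exp(iu\,\eta\cdot\y^{(1)})|\,du\lesssim(\kappa/|\eta|)^\delta\lesssim\kappa^{-\delta}.
$$
By Fubini's theorem, $\E\|\Theta(J+\eta\cdot\y^{(1)})f\|^2\lesssim\kappa^{-\delta}$ for every $J$. Also $\sum_J\|\Theta(J)g\|^2=1$. Together with \eqref{high}, this shows that \eqref{tensor} is $O(\kappa^{-\theta'}+\kappa^{-\delta})$.
\end{proof}

\subsection{Almost orthogonality}
When $\nu>0$, products of two operators need not be small, and the Cotlar-Stein lemma does not apply. We use the following substitute. Its proof combines Cotlar's power argument with the move-to-front coding of \cite{BSTW}.

\begin{lemma}\label{cotlar}
Let $T_1,\dots,T_M$ be contractions on a Hilbert space. Suppose that, for every $m\ge1$, each product of the $T_i$ and $T_i^*$ that involves more than $\nu$ distinct indices $i\ge m$ has norm at most $C_02^{-\theta m}$. Then $\|T_1+\dots+T_M\|\le C(\nu,\theta,C_0)$.
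\end{lemma}

\begin{proof}
Let $S=\sum T_i$. Then $\|S\|^{2\ell}\le\sum_w\|T_w\|$, where $w=(m_1,\dots,m_{2\ell})$ runs over all words in the letters $1,\dots,M$, and $T_w=T_{m_1}^*T_{m_2}\cdots T_{m_{2\ell-1}}^*T_{m_{2\ell}}$.

Suppose that the letter $m_i$ has occurred before position $i$, most recently at $i'$. Let $J_i=(i',i]$, and let $r_i$ be the number of distinct letters at the positions in $J_i$. Then $m_i$ is the $r_i$th most recently used letter. So $w$ is determined by the $r_i$ and by the first occurrences of the letters. There are at most $(2\ell+1)^M$ choices for the first occurrences.

Let $n_q$ be the number of $i$ with $2^q\le r_i<2^{q+1}$. If several of the corresponding intervals $J_i$ share a point, their letters $m_i$ are distinct, and they all occur in the interval that ends last. These intervals therefore overlap at most $2^{q+1}$ times, and at least $n_q2^{-q-1}$ of them are pairwise disjoint. Each one contains at least $2^{q-1}$ distinct letters exceeding $2^{q-1}$. It thus contains $\lfloor2^{q-1}/(\nu+1)\rfloor$ disjoint subwords, each having more than $\nu$ distinct such letters.

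For $q\ge q_0(\nu,\theta,C_0)$ we obtain at least $n_q/(8\nu+8)$ disjoint subwords, each of norm at most $2^{-\theta2^{q-2}}$. Hence, for some $c>0$,
$$
\|T_w\|\le2^{-c2^qn_q}\qquad(q\ge q_0).
$$
Raise the $q$th inequality to the power $2^{-q/2}/4$ and multiply. These exponents have sum less than $1$, and $\|T_w\|\le1$. We get $\|T_w\|\le\prod_i\varphi(r_i)$, where $\varphi(r)=1$ for $r<2^{q_0}$, and $\varphi(r)=2^{-c\sqrt r/8}$ otherwise. Therefore
$$
\|S\|^{2\ell}\le(2\ell+1)^M\Big(1+\sum_{r\ge1}\varphi(r)\Big)^{2\ell}.
$$
Take roots and let $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perturb}]
The argument applies to any weights. It suffices to work on the range of a fixed $\cE_k$, with bounds independent of $k$.

\textbf{Case $j>k$.} On this range $|\lambda\cdot z|\le|A_{k+1}^{-1}z|\lesssim\rho_{k+1}(z)^s$ for $z\in Z$. Hence
\begin{equation}\label{low}
\|U_j\cE_k\|\le\E\|(R(\z_j)-1)\cE_k\|\lesssim\E\min(1,\rho_{k+1}(\z_j))\lesssim2^{-(j-k)/2}.
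\end{equation}

\textbf{Case $k-2\le j\le k$.} We use $\|U_j\|\le2$.

\textbf{Case $j<k-2$.} We estimate the contributions of $\y$ and $\y\z$ separately. They have the same $V$-components, so it is enough to consider $\y$. For $1\le m\le k-2$, put
$$
T_m=\sigma_j\,\E[\omega_jR(\y_j)]\,\cE_k,\qquad j=k-2-m.
$$
Any product of the $T_i$ and $T_i^*$ has the form $\E[\omega R(\mathbf x)]\cE_k$. Here $|\omega|\le1$, and $\mathbf x$ is a product of independent copies of the variables $\y_j^{\pm1}$. The characteristic function of $\mathbf x^{(1)}$ is the product of those of its factors.

Suppose that the product involves more than $\nu$ distinct indices $i\ge m$. For each $\xi\neq0$, one of the corresponding values of $j$ is not exceptional, and it satisfies $j+2\le k-m$. Thus $|\E\exp(i\xi\cdot\mathbf x^{(1)})|\lesssim|A_{k-m}^T\xi|^{-\delta}$. Apply Lemma \ref{decay} to the variable $A_{k-m}^{-1}\mathbf x$ and to the representation $R\circ A_{k-m}$ on the range of $\cE_k$. By \eqref{shell} we may take $K=2^m$, so the product has norm $O(2^{-\theta m})$.

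Lemma \ref{cotlar} now gives $\|\sum_mT_m\|\lesssim1$, which proves that the families are close. If $\nu=0$, the bound applies to the single operator $T_m$, and \eqref{strong} follows.
\end{proof}

\subsection{A random section}
At a single scale, it is classical that twisted and ordinary convolutions have comparable norms; see Cowling \cite{Co}. Theorem \ref{split} treats all scales at once. We use random partitions of a kind that is standard in metric geometry; see Lee and Naor \cite{LN}.

\begin{proof}[Proof of Theorem \ref{split}]
For each $k\in\Z$, take an independent Poisson process on $\bar F\times(0,\infty)$ whose intensity is Haar measure times Lebesgue measure. We regard the second coordinate as time. For $x\in\bar F$, let $x_k$ be the position of the earliest point of the $k$th process in the ball $B_k(x)=\{u:\rho_k(x^{-1}u)\le1\}$.

We have $x_k=x_k'$ whenever the earliest point in $B_k(x)\cup B_k(x')$ lies in both balls. The triangle inequality and the formula for the measure of a ball give
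$$
\mathbb P(x_k\ne x_k')\le\frac{|B_k(x)\,\triangle\,B_k(x')|}{|B_k(x)|}\lesssim\rho_k(x^{-1}x').
$$
Call $x$ and $x'$ \emph{$k$-linked} if $x_i=x_i'$ for all $i\le k$. By \eqref{rho},
\begin{equation}\label{link}
\mathbb P(x,x'\text{ are not $k$-linked})\lesssim\rho_k(x^{-1}x').
\end{equation}
In particular, any two given points are almost surely $k$-linked for some $k$.

Since $\rho_i(x_i^{-1}x_{i+1})\le2$, \eqref{rho} shows that the product
$$
p_k(x)=\widetilde{x_k^{-1}x_{k+1}}\cdot\widetilde{x_{k+1}^{-1}x_{k+2}}\cdots
$$
converges in $F$. Its value is a lift of $x_k^{-1}x$, and $\rho_k(p_k(x))\lesssim1$. If $x$ and $x'$ are $k$-linked, put $b(x,x')=p_k(x)^{-1}p_k(x')$. This is a lift of $x^{-1}x'$. It does not depend on the choice of such a $k$, because the additional factors cancel. It follows that $b(x,x')b(x',x'')=b(x,x'')$.

Define a random section by $S(x)=b(0,x)$, with $S(x)=\tilde x$ where this is undefined. Define $\zeta(x,y)\in Z$ by
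$$
S(x)^{-1}S(xy)=\tilde y\,\zeta(x,y).
$$
For fixed $x$ and $y$, the left side is almost surely $b(x,xy)$. The Poisson processes are left-invariant in law, so the law of $\zeta(x,y)$ does not depend on $x$.

Put $\z_j=\zeta(0,\bar\y_j)$, with the processes independent of $\y$ and its weights. Let $\rho_j(y)\lesssim1$ and $k\le l\le j$. By \eqref{link}, the points $0$ and $y$ are $l$-linked outside an event of probability $O(2^{l-j})$. When they are linked, $\rho_l(\zeta(0,y))\lesssim1$, and so $\rho_k(\zeta(0,y))\lesssim2^{k-l}$. Taking $l=\lfloor(j+k)/2\rfloor$ shows that $\z$ is small.

For each outcome, the map $\Psi:F^\flat\to F$ given by $\Psi(x,z)=S(x)z$ is a measure-preserving bijection. If $*$ denotes the product in $F^\flat$, then
$$
\Psi(g*y)=\Psi(g)\,y\,\zeta(\bar g,\bar y),\qquad\Psi\big(g*y\,\zeta(\bar g,\bar y)^{-1}\big)=\Psi(g)\,y .
$$
By the first identity, $\Psi$ conjugates the operator $H_\y^I$ on $F^\flat$ to the following operator on $F$:
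$$
f\mapsto\sum_{j\in I}\E\big[\omega_j\,f\big(g\,\y_j\,\zeta(\bar g,\bar\y_j)\big)\big].
$$
Here the expectation is taken with the Poisson processes fixed. The average of this operator over the processes is $H^I_{\y\z}$, so Minkowski's inequality gives the first bound. The second identity gives the second bound in the same way. The argument applies to the maximal functions as well, since a supremum of averages is at most the average of the supremum.
\end{proof}

\section{Boundedness of \texorpdfstring{$\cM_\Gamma$}{M} and \texorpdfstring{$\cH_\Gamma$}{H}}\label{final}
We now prove Theorems \ref{main} and \ref{heis}. We use the transference principle of Coifman and Weiss \cite{CW} in two forms. First, let $F\to G$ be a continuous homomorphism with $F$ nilpotent. Then $L^p$ bounds for convolution with a compactly supported finite measure on $F$ pass to the image measure on $G$, with the same constant. The same is true of maximal functions of such measures. Second, the integral of a unitary character of a nilpotent group against a finite measure is at most, in modulus, the norm of the corresponding convolution operator on $L^2$.

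Assuming \eqref{BD}, take $L,t_j,A_j,\nu$ from Proposition \ref{curve}. Let $\bt_j$ be a random variable with law $dt/(2|t|\log L)$ on $t_{j+1}<|t|\le t_j$, and put
\begin{equation}\label{family}
\y_j=\Gamma(\bt_j)^{-1},\qquad\omega_j=\operatorname{sgn}\bt_j .
\end{equation}
Then $\cM_\Gamma f$ and $M_\y f$ are pointwise comparable. Each truncation of $\cH_\Gamma$ equals $(2\log L)H^I_\y$ for some $I$, up to convolution with a measure of bounded total variation. So it suffices to study $M_\y$ and $H_\y$.

\begin{proof}[Proof of Theorem \ref{main}]
For (a) and (b), transference allows us to assume that $G=F_s$ and that $X_1,\dots,X_n$ is the standard basis of $V$. Then $X_k(t)=A(t)X_k$. Hence $A(|t|)^{-1}\Gamma(t)$ stays in a fixed bounded set, and Proposition \ref{curve} gives $\rho_j(\y_j)\lesssim1$. By \eqref{osc} and the oddness of $\gamma$, the family $\y$ has decay with $\nu$ exceptions, where $\nu=0$ in case (a). We argue by induction on $s$.

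\textbf{Case $s=1$.} Apply Section \ref{LP} with $G=Z=V$. Let $\y_j'$ be a centered Gaussian variable with covariance $A_jA_j^T$, independent of $\omega_j$. For either choice of weights, $U_j$ has the multiplier
$$
\E[\omega_je^{i\xi\cdot\y_j}]-\E[\omega_j]\exp(-|A_j^T\xi|^2/2).
$$
Let $\xi$ belong to the set defining $\cE_k$. For $j>k$ the multiplier is $O(2^{k-j})$, by \eqref{shell} and $|A_j^{-1}\y_j|\lesssim1$. For $j\le k$ it is $O(2^{-\delta(k-j)})$, by \eqref{osc}, with at most $\nu$ exceptions. Thus $\y$ and $\y'$ are close, and strongly close in case (a).

The operator $M_{\y'}=M_{\y'^{-1}}$ is bounded by Lemma \ref{square}. Also $H^I_{\y'}=0$, since $\E[\omega_j]=0$. Proposition \ref{compare} gives the result.

\textbf{Case $s\ge2$.} The projection of $\Gamma$ to $\bar F$ has the same form as $\Gamma$. By induction, $M_{\bar\y}$ and $H_{\bar\y}$ satisfy the asserted bounds on $\bar F$. By Fubini's theorem, the family $(\bar\y_j,0)$ satisfies them on $F^\flat$. Theorem \ref{split} then gives a small $\z$ such that the family $(\bar\y_j,0)\z_j$ satisfies them on $F$. Since $\rho_j(\y_j^{(s)})\lesssim1$, this family equals $\y\z'$ with $\z'$ small. By Theorem \ref{perturb} it is close to $\y$, and strongly close in case (a).

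Proposition \ref{compare} now bounds $M_\y$ in the asserted ranges, and $H_\y$ on $L^2$. The curve $t\mapsto\Gamma(-t)^{-1}$ has the same form as $\Gamma$, so $M_{\y^{-1}}$ is bounded too. In case (a), Proposition \ref{compare}(b) therefore bounds $H_\y$ on $L^p$ for $1<p<\infty$. All the constants depend only on the quantities listed in the theorem.

For (c), every $\xi\in\R^n$ gives a character $\chi$ of $G$ with $\chi(\exp uX_k)=e^{iu\xi_k}$. Then $\chi(\Gamma(t))=e^{i\xi\cdot\gamma(t)}$. If $\cH_\Gamma$ is bounded on $L^2$, transference gives the hypothesis of Lemma \ref{necessary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heis}]
For $n=s=2$ we have $F=\He$ and $F^\flat=\R^3$. Condition \eqref{criterion} with $\xi_3=0$ implies \eqref{BD}, by Lemma \ref{necessary}. So does the $L^2$ boundedness of $\cH_\Gamma$, by the argument with characters just given. We may thus assume \eqref{BD} throughout.

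Use the matrices $A_j$ of the plane curve $(t,\alpha)$. For $j\ge0$, $A_j$ acts on $Z$ as multiplication by $\det A_j=-t_jh(t_j)$. The family \eqref{family} has decay with $\nu$ exceptions, and $\rho_j(\bar\y_j)\lesssim1$, whatever $\beta$ is. Let $\mathbf u$ be an independent variable, uniform on $[-1,1]$, and put
$$
\y_j^\sharp=\y_j\cdot\big(0,0,-\mathbf u\,\bt_j\,h(|\bt_j|)\big).
$$
The second factor is small. On $\R^3$, the family $\y^\sharp$ corresponds to $M^\sharp_\Gamma$ and $H_\Gamma^\sharp$. Let $\z$ be the sequence from Theorem \ref{split}. It is the same for $\y$ and $\y^\sharp$, and $(\bt_j,\z_j)$ is independent of $\mathbf u$.

The families $\y^\sharp$ and $\y^\sharp\z^{-1}$ are strongly close in $\R^3$. For $j>k$ this follows from \eqref{low}. For $j\le k$, integration in $\mathbf u$ bounds both multipliers by $C(|\lambda|\,t_{j+1}h(t_{j+1}))^{-1}$, which is $O(2^{j-k})$ by \eqref{shell}.

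Write $(G,\y)$ for the statement that the operator under consideration, formed with $\y$ on $G$, is bounded on $L^p$. We have the implications
$$
(\R^3,\y^\sharp)\Rightarrow(\He,\y^\sharp\z)\Rightarrow(\He,\y)\Rightarrow(\He,\y^\sharp)\Rightarrow(\R^3,\y^\sharp\z^{-1})\Rightarrow(\R^3,\y^\sharp).
$$
The first and fourth come from Theorem \ref{split}. The second and third come from Theorem \ref{perturb} and Proposition \ref{compare}. The fifth comes from the preceding paragraph and Proposition \ref{compare}. This proves (b). It also proves that $\cH_\Gamma$ is bounded on $L^2(\He)$ if and only if $H^\sharp_\Gamma$ is bounded on $L^2(\R^3)$.

For (c), Proposition \ref{compare}(b) requires bounds on $L^{\min(p,p')}$ for the maximal functions of $\y^{\pm1}$ on $\He$ and of $(\y^\sharp)^{\pm1}$ on $\R^3$. These follow from the hypothesis and (b), because $\Gamma$ is odd and the laws of both families are invariant under inversion. The last sentence of the theorem follows in the same way from
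$$
(\R^3,\y)\Rightarrow(\He,\y\z)\Rightarrow(\He,\y).
$$

It remains to finish (a). Put $g(t)=|\xi_3|\,t\,h(t)$. The truncations of $H_\Gamma^\sharp$ have the continuous multipliers
$$
-2i\int_a^b\sin(\xi\cdot\Gamma(t))\,\frac{\sin g(t)}{g(t)}\,\frac{dt}t ,
$$
where the fraction is read as $1$ if $\xi_3=0$. We have $|g^{-1}\sin g-1_{\{g\le1\}}|\le\min(g,g^{-1})$. Since $h$ is increasing, $\int_0^1\min(g,g^{-1})\,dt/t\le2$. So the multipliers are uniformly bounded if and only if \eqref{criterion} holds.
\end{proof}

\begin{remark}
Parts (a) and (b) of Theorem \ref{main} remain true if $1/t$ is replaced by a kernel $K$ with $|K(t)|+|tK'(t)|\lesssim|t|^{-1}$ and with uniformly bounded integrals over $a<|t|<b$. Take $\omega_j$ to be a constant multiple of $|\bt_j|K(\bt_j)$. Only the case $s=1$ changes. There the weight can be inserted in \eqref{osc} by integration by parts. The operator $H^I_{\y'}=\sum_{j\in I}\E[\omega_j]P_j$ is bounded by summation by parts and Lemma \ref{square}.
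\end{remark}

\end{document}
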